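\documentclass[a4paper,10pt,twoside,notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Hs}{\widetilde{H}^s(\Omega)}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\supp}{supp}

\title[A short proof for the fractional Calder\'on problem with drift]
{A short proof of uniqueness in the fractional Calder\'on problem with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ceki\'c, Lin and R\"uland that partial exterior data determine the drift and the potential of a fractional Schr\"odinger equation. Up to a known term, the Dirichlet-to-Neumann map is the interior Green operator tested on the range of a fixed integral operator. This range is dense by the Weierstrass theorem, so the data determine the Green operator and hence the equation. The proof uses no adjoint problem, Alessandrini identity, Runge approximation or Carleman estimate. We also reprove their result on $n+1$ generic measurements, replacing singularity theory by a count of the roots of a polynomial in one variable.
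\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this article we return to the theorem of Ceki\'c--Lin--R\"uland \cite{CLR20} that the fractional Calder\'on problem with drift has no gauge invariance. We prove it under the original hypotheses by showing that the measurements determine the \emph{Green operator} of the domain (see Theorem \ref{thm:main}). We then give a short proof of their second main result, uniqueness from finitely many \emph{generic} measurements (see Theorem \ref{thm:finite}).

\vskip0.3cm

\textbf{The local problem.}
Suppose that $(-\Delta+b\cdot\nabla+c)u=0$ in a bounded domain $\Omega$, and let $\phi\in C_c^\infty(\Omega)$. Then $e^{\phi}u$ has the same Cauchy data as $u$ and solves an equation of the same type with drift $b+2\nabla\phi$. Boundary measurements can therefore identify the coefficients at best up to this gauge. We refer to Nakamura--Sun--Uhlmann \cite{NSU95} for a uniqueness result of this kind.

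\vskip0.3cm

\textbf{The fractional problem.}
Throughout, $n\geq1$, $\frac12<s<1$, and $\Omega\subset\R^n$ is a bounded Lipschitz domain. Functions are real valued. We study the exterior value problem
\begin{align}\label{eq:main}
\begin{split}
L_{b,c}u:=((-\Delta)^s+b\cdot\nabla+c)u&=0 \quad\text{in }\Omega,\\
u&=f \quad\text{in }\Omega_e:=\R^n\setminus\overline\Omega.
\end{split}
\end{align}
We call $(b,c)$ \emph{admissible} if it satisfies the standing assumptions of \cite{CLR20}, that is, if $b\in W^{1-s,\infty}(\Omega)^n$, $c\in L^\infty(\Omega)$ and
\begin{align}\label{eq:eigen}
u=0\text{ is the only solution in $H^s(\R^n)$ of \eqref{eq:main} with }f=0.
\end{align}
Each $f\in C_c^\infty(\Omega_e)$ then gives rise to exactly one solution $u_f$. The Dirichlet-to-Neumann (DN) map is $\Lambda_{b,c}f=(-\Delta)^su_f|_{\Omega_e}$; the weak formulation is recalled in Section \ref{sec:forward}.

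\subsection{The main results}
Our main purpose is to prove the following statement, which is \cite[Theorem 1.1]{CLR20}.

\begin{thm}[Global uniqueness]\label{thm:main}
Let $(b_1,c_1)$ and $(b_2,c_2)$ be admissible, and let $W_1,W_2\subset\Omega_e$ be nonempty open sets. If
\[
\Lambda_{b_1,c_1}f|_{W_2}=\Lambda_{b_2,c_2}f|_{W_2}\quad\text{for all }f\in C_c^\infty(W_1),
\]
then $b_1=b_2$ and $c_1=c_2$ almost everywhere in $\Omega$.
\end{thm}

The idea is that an exterior datum $f$ acts on $\Omega$ as the interior source $Tf=-(-\Delta)^sf|_\Omega$, which does \emph{not} depend on the coefficients. If $G_{b,c}$ denotes the Green operator of $L_{b,c}$ in $\Omega$, then
\begin{align}\label{eq:factor}
(\Lambda_{b,c}f,g)=((-\Delta)^sf,g)_{\R^n}-(G_{b,c}Tf,Tg)_\Omega\quad\text{for }f,g\in C_c^\infty(\Omega_e).
\end{align}
The sets $T(C_c^\infty(W_j))$ are dense in $L^2(\Omega)$. So the data determine $G_{b,c}$, and therefore its inverse $L_{b,c}$.

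Let us compare this with earlier proofs. The argument in \cite{CLR20} follows the scheme of Ghosh--Salo--Uhlmann \cite{GSU20}, as does its extension to higher order operators in \cite{CMRU22}. One sets up the adjoint problem and its DN map and derives an Alessandrini identity. One then proves Runge approximation in the energy space for the equation and for its adjoint, and passes to the limit in the identity. Underlying this is the unique continuation theorem of \cite{GSU20}, proved there by the Caffarelli--Silvestre extension and the Carleman estimates of \cite{Rul15}. Elementary proofs of that theorem are available, for instance in \cite{BS26}, but using one leaves the other steps in place. For related equations, the articles \cite{GRSU20,BGU21,HL26} take a more direct route and first show that equal data force equal solutions. They then need unique continuation or Runge approximation for the perturbed equation. In our proof, the only property of the perturbed equation that is used is its well-posedness.

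\begin{rmk}
Both ingredients of the proof have precedents. For $b=0$ and $c=0$, the representation of $u_f$ by $G_{b,c}Tf$ is the Ikeda--Watanabe formula \cite{IW62}, and the last term of \eqref{eq:factor} is given by the interaction kernel of \cite{BGPR20}. The closest work is that of Harrach--Lin, where \eqref{eq:factor} appears for $b=0$ and separated supports on the way to a reciprocity relation \cite[proof of Proposition 2.6]{HL26}. The density statement is a form of a theorem of M.~Riesz \cite{Rie38}. Our proof of it is a shortened dual version of an argument of Krylov \cite{Kry19}, from whom we take the iterated Laplacian and the passage to Gaussians. The Stone--Weierstrass theorem is used for a similar purpose in \cite{BS26}. What we add is the observation that these two facts identify the whole Green operator, which makes the rest of the usual scheme unnecessary.
\end{rmk}

Our second result concerns finitely many measurements.

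\begin{thm}[Finite measurements uniqueness]\label{thm:finite}
Let $W_1,W_2\subset\Omega_e$ be nonempty open sets with $\overline{W_1}\cap\overline\Omega=\emptyset$. Let $(b_1,c_1)$ be admissible and smooth in $\Omega$, and let $K\subset\Omega$ be compact. There is an open and dense set $\F\subset C_c^\infty(W_1)^{n+1}$ with the following property. If $(f_1,\dots,f_{n+1})\in\F$ and $(b_2,c_2)$ is any admissible pair with
\[
\Lambda_{b_1,c_1}f_l|_{W_2}=\Lambda_{b_2,c_2}f_l|_{W_2}\quad\text{for }l=1,\dots,n+1,
\]
then $b_1=b_2$ and $c_1=c_2$ almost everywhere in $K$.
\end{thm}

More precisely, $\F$ is open even for the supremum norm, and it is dense in the topology of test functions. In \cite[Theorem 1.4]{CLR20} the boundary is smooth and all four coefficients are smooth and compactly supported. That result follows by letting $K$ contain their supports (see Remark \ref{rmk:fixed}). We keep the strategy of \cite{CLR20}, which is to show that a certain determinant generically vanishes only to finite order. In \cite{CLR20} this is done by Whitney's singularity theory and a stratification by corank. Here we move the data along a single line, on which the determinant is a polynomial in the parameter. The stability estimate of \cite{CLR20} is not discussed in this article.

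\subsection{Outline of the article}
Section \ref{sec:forward} constructs the Green operator and derives \eqref{eq:factor}. The density property is proved in Section \ref{sec:density}, and Theorem \ref{thm:main} follows in Section \ref{sec:unique}. Section \ref{sec:finite} is needed only for Theorem \ref{thm:finite}.

\section{The direct problem}\label{sec:forward}

\subsection{Preliminaries}
We write $(v,w)_{\mathcal O}=\int_{\mathcal O}vw\,dx$ and
\[
B_0(v,w)=((-\Delta)^{s/2}v,(-\Delta)^{s/2}w)_{\R^n},
\]
where $(-\Delta)^t$ is the Fourier multiplier $|\xi|^{2t}$. The space $\Hs$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$. Its elements vanish almost everywhere outside $\Omega$, so it is contained in $L^2(\Omega)$. For $t>0$, the space $W^{t,\infty}(\R^n)\subset L^\infty(\R^n)$ consists of all $a$ with $(1-\Delta)^{t/2}a\in L^\infty(\R^n)$, and $W^{t,\infty}(\Omega)$ consists of their restrictions to $\Omega$. We use two standard facts.

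\begin{itemize}
\item[(a)] If $f\in C_c^\infty(\R^n)$, then $(-\Delta)^sf$ is smooth and square integrable, and $B_0(f,w)=((-\Delta)^sf,w)_{\R^n}$ for $w\in H^s(\R^n)$. By the singular integral formula \cite[Section 3]{DPV12},
\[
(-\Delta)^sf=-k*f\quad\text{outside }\supp f,\qquad\text{where } k(z)=C_{n,s}|z|^{-n-2s},\ C_{n,s}>0.
\]
\item[(b)] Let $0<t<\frac12$. Multiplication by a function in $W^{t,\infty}(\R^n)$ is bounded on $H^t(\R^n)$ by the Kato--Ponce inequality \cite{GK96,GO14}. So is multiplication by the indicator function of a bounded Lipschitz domain \cite{Tri02}.
\end{itemize}

\subsection{Well-posedness}
Let $(b,c)$ be admissible, and extend $b$ and $c$ by zero. As in \cite{CLR20}, fact (b) gives a meaning to the drift term: for $v,w\in C_c^\infty(\R^n)$,
\begin{align}\label{eq:drift}
|(b\cdot\nabla v,w)_\Omega|\leq\|\nabla v\|_{H^{s-1}(\R^n)}\|bw\|_{H^{1-s}(\R^n)}\leq C\|v\|_{H^s(\R^n)}\|w\|_{H^{1-s}(\R^n)}.
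\end{align}
Since $1-s<s$, the form
\[
B_{b,c}(v,w)=B_0(v,w)+(b\cdot\nabla v+cv,w)_\Omega
\]
extends continuously to $H^s(\R^n)\times H^s(\R^n)$. It agrees with $B_0$ if either argument lies in $C_c^\infty(\Omega_e)$. A solution of \eqref{eq:main} is a function $u_f\in f+\Hs$ with $B_{b,c}(u_f,w)=0$ for all $w\in\Hs$. The DN map is defined by $(\Lambda_{b,c}f,g)=B_{b,c}(u_f,g)$, and restricting it to $W_2$ means taking $g\in C_c^\infty(W_2)$.

\begin{lem}[Green operator]\label{lem:green}
For each $F\in L^2(\Omega)$ there is a unique $G_{b,c}F\in\Hs$ such that
\[
B_{b,c}(G_{b,c}F,w)=(F,w)_\Omega\quad\text{for all }w\in\Hs.
\]
The operator $G_{b,c}:L^2(\Omega)\to\Hs$ is bounded.
\end{lem}

\begin{proof}
Give $\Hs$ the equivalent inner product $\langle v,w\rangle=B_0(v,w)+(v,w)_\Omega$. By \eqref{eq:drift}, we have $B_{b,c}(v,w)=\langle v,(I+R)w\rangle$ for an operator $R$ with $\|Rw\|_{H^s}\leq C\|w\|_{H^{1-s}}$. By Rellich's theorem $R$ is compact. The operator $I+R^*$ is injective by \eqref{eq:eigen}, so it has a bounded inverse by the Fredholm alternative.
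\end{proof}

If $\varphi\in C_c^\infty(\Omega)$, then $L_{b,c}\varphi$ is square integrable and $B_{b,c}(\varphi,w)=(L_{b,c}\varphi,w)_\Omega$ for $w\in\Hs$. Thus, for such $\varphi$ and for $F\in L^2(\Omega)$,
\begin{align}\label{eq:inverse}
G_{b,c}F=\varphi\quad\Longleftrightarrow\quad F=L_{b,c}\varphi|_\Omega.
\end{align}

\begin{lem}[Factorization of the DN map]\label{lem:factor}
For $f\in C_c^\infty(\Omega_e)$ let $Tf=(k*f)|_\Omega$. The unique solution of \eqref{eq:main} is $u_f=f+G_{b,c}Tf$, and \eqref{eq:factor} holds.
\end{lem}

\begin{proof}
By fact (a), for $f\in C_c^\infty(\Omega_e)$ and $w\in\Hs$ we have
\begin{align}\label{eq:coupling}
B_{b,c}(f,w)=B_{b,c}(w,f)=B_0(f,w)=-(Tf,w)_\Omega.
\end{align}
Hence $f+v$, with $v\in\Hs$, is a solution exactly when $v=G_{b,c}Tf$. Applying \eqref{eq:coupling} to $g$ and $v$ gives $B_{b,c}(f+v,g)=B_0(f,g)-(v,Tg)_\Omega$, which is \eqref{eq:factor}.
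\end{proof}

\section{Density property}\label{sec:density}

This section concerns only the kernel $k$.

\begin{lem}\label{lem:riesz}
Let $v\in L^1(\R^n)$ have compact support. If $k*v=0$ in a nonempty open set $W$ disjoint from $\supp v$, then $v=0$.
\end{lem}

\begin{proof}
For $z\neq0$ we have $\Delta|z|^{-a}=a(a+2-n)|z|^{-a-2}$, and the constant is positive when $a>n$. Applying $\Delta$ repeatedly to $k*v$ therefore shows that
\[
\int v(y)\,|x-y|^{-n-2s}\,q(|x-y|^{-2})\,dy=0\quad\text{for all }x\in W
\]
and all polynomials $q$. For fixed $x$, the values $|x-y|^{-2}$ with $y\in\supp v$ lie in a compact subinterval of $(0,\infty)$. By the Weierstrass theorem, the identity thus holds for every continuous $q$ on $(0,\infty)$. The choice $q(\tau)=\tau^{-n/2-s}e^{-1/\tau}$ gives $v*e^{-|\cdot|^2}=0$ in $W$. This convolution is an entire function, so it vanishes on $\R^n$. Taking Fourier transforms, we get $v=0$.
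\end{proof}

\begin{cor}\label{cor:dense}
For every nonempty open set $W\subset\Omega_e$, the space $T(C_c^\infty(W))$ is dense in $L^2(\Omega)$.
\end{cor}

\begin{proof}
Let $v\in L^2(\Omega)$ be orthogonal to this space, and extend $v$ by zero. By Fubini's theorem, $(k*v,f)_W=(v,Tf)_\Omega=0$ for all $f\in C_c^\infty(W)$. Lemma \ref{lem:riesz} gives $v=0$.
\end{proof}

\section{Global uniqueness}\label{sec:unique}

From now on we write $G_j=G_{b_j,c_j}$ and $L_j=L_{b_j,c_j}$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: Recovery of the Green operator.} By \eqref{eq:factor}, the hypothesis says that
\[
((G_1-G_2)Tf,Tg)_\Omega=0\quad\text{for all }f\in C_c^\infty(W_1),\ g\in C_c^\infty(W_2).
\]
Since $G_1-G_2$ is bounded on $L^2(\Omega)$, Corollary \ref{cor:dense} gives $G_1=G_2$.

\emph{Step 2: Recovery of the coefficients.} By \eqref{eq:inverse}, it follows that $L_1\varphi=L_2\varphi$ in $\Omega$ for every $\varphi\in C_c^\infty(\Omega)$. That is,
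\[
(b_1-b_2)\cdot\nabla\varphi+(c_1-c_2)\varphi=0\quad\text{almost everywhere in }\Omega.
\]
Let $D\Subset\Omega$ be any ball. Taking $\varphi=1$ on $D$ gives $c_1=c_2$ in $D$. Taking $\varphi=x_i$ on $D$, for $i=1,\dots,n$, then gives $b_1=b_2$ in $D$.
\end{proof}

\begin{rmk}
Runge approximation was not used, but it is a by-product. We have $u_f-f=G_{b,c}Tf$, and the range of $G_{b,c}$ contains $C_c^\infty(\Omega)$. By Corollary \ref{cor:dense}, the functions $u_f-f$ with $f\in C_c^\infty(W)$ are therefore dense in $\Hs$.
\end{rmk}

\section{Finite measurements uniqueness}\label{sec:finite}

In this section the hypotheses of Theorem \ref{thm:finite} are in force, and $u_f=f+G_1Tf$ is the solution for the smooth pair $(b_1,c_1)$.

\subsection{Smooth approximation in the interior}
We need no regularity up to the boundary, only the following interior statement: if $v\in H^s(\R^n)$ and $(-\Delta)^sv\in H^r_{\mathrm{loc}}(\Omega)$ for some $r\in\R$, then $v\in H^{r+2s}_{\mathrm{loc}}(\Omega)$. This is elliptic regularity for pseudodifferential operators \cite[Section 18.1]{Hor85}. It applies because cutting off the symbol $|\xi|^{2s}$ near $\xi=0$ changes $(-\Delta)^sv$ only by a smooth function.

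\begin{lem}\label{lem:smooth}
The map $f\mapsto u_f|_\Omega$ is continuous from $C_c^\infty(W_1)$, with the supremum norm, to $C^\infty(\Omega)$. The closure of its range contains $C_c^\infty(\Omega)$.
\end{lem}

\begin{proof}
The set $U=\R^n\setminus\overline{W_1}$ is a neighbourhood of $\overline\Omega$. For $F\in C^\infty(U)$, the function $v=G_1(F|_\Omega)$ satisfies
\[
(-\Delta)^sv=F-b_1\cdot\nabla v-c_1v\quad\text{in }\Omega.
\]
Hence $v\in H^r_{\mathrm{loc}}(\Omega)$ implies $v\in H^{r+2s-1}_{\mathrm{loc}}(\Omega)$. As $2s>1$, the function $v$ is smooth in $\Omega$. By Lemma \ref{lem:green} and the closed graph theorem, the map $F\mapsto v|_\Omega$ is continuous from $C^\infty(U)$ to $C^\infty(\Omega)$. Its range contains every $\varphi\in C_c^\infty(\Omega)$ by \eqref{eq:inverse}, since $L_1\varphi\in C^\infty(\R^n)$.

It remains to show that $f\mapsto(k*f)|_U\in C^\infty(U)$ is continuous and has dense range. Continuity holds because $k$ and all its derivatives are integrable away from the origin. Suppose that a distribution $\mu$ with compact support in $U$ annihilates the range. Then $k*\mu=0$ in $W_1$. For small $\epsilon$, the mollifications $\mu_\epsilon$ are supported in $U$ and satisfy $k*\mu_\epsilon=0$ in a ball contained in $W_1$. By Lemma \ref{lem:riesz} they vanish, so $\mu=0$. Density follows from the Hahn--Banach theorem.
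\end{proof}

\subsection{Generic finite order of vanishing}
The next lemma replaces the singularity theory and the appendix of \cite{CLR20}. Its proof is modelled on the covering argument in the usual proof of Sard's theorem.

\begin{lem}\label{lem:pencil}
Let $m\geq1$ and $p(x,t)=\sum_{j=0}^ma_j(x)t^j$, where $a_j\in C^\infty(\Omega)$ and $a_m$ has no zero in $K$. Then for almost every $t\in\R$,
\[
\sum_{|\alpha|\leq mn}|\p_x^\alpha p(x,t)|>0\quad\text{for all }x\in K.
\]
\end{lem}

\begin{proof}
Fix $M>0$, and let $E$ be the set of $t\in[-M,M]$ for which the sum vanishes at some point of $K$. For small $\delta>0$, cover $K$ by at most $C\delta^{-n}$ balls of radius $\delta$ with centres $y_i\in K$. These balls lie in a fixed compact subset of $\Omega$. Let $\lambda_{i1},\dots,\lambda_{im}\in\mathbb C$ be the roots of $p(y_i,\cdot)$.

Let $t\in E$. Choose $x\in K$ at which the sum vanishes, and $i$ with $|x-y_i|<\delta$. Taylor's formula at $x$ gives
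\[
|a_m(y_i)|\prod_{j=1}^m|t-\lambda_{ij}|=|p(y_i,t)|\leq C\delta^{mn+1},
\]
with $C$ independent of $t$, $i$ and $\delta$. As $\min_K|a_m|>0$, the number $t$ lies within $C\delta^{n+1/m}$ of one of the $\lambda_{ij}$. There are at most $Cm\delta^{-n}$ of these roots, so $E$ has outer measure at most $C\delta^{1/m}$. Now let $\delta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
For $\mathbf f=(f_1,\dots,f_{n+1})\in C_c^\infty(W_1)^{n+1}$ we consider the determinant from \cite{CLR20},
\[
h_{\mathbf f}=\det\begin{pmatrix}
\p_1u_{f_1}&\dots&\p_nu_{f_1}&u_{f_1}\\
\vdots&&\vdots&\vdots\\
\p_1u_{f_{n+1}}&\dots&\p_nu_{f_{n+1}}&u_{f_{n+1}}
\end{pmatrix}\in C^\infty(\Omega).
\]
Let $\F$ be the set of all $\mathbf f$ such that $\sum_{|\alpha|\leq n(n+1)}|\p^\alpha h_{\mathbf f}|>0$ on $K$.

\begin{proof}[Proof of Theorem \ref{thm:finite}]
\emph{Step 1: Openness and density.} The set $\F$ is open by Lemma \ref{lem:smooth} and the compactness of $K$. The determinant formed from the functions $x_1,\dots,x_n,1$ equals $1$. Multiply these functions by a cutoff in $C_c^\infty(\Omega)$ that equals $1$ near $K$, and approximate the products by Lemma \ref{lem:smooth}. This yields $\mathbf g\in C_c^\infty(W_1)^{n+1}$ such that $h_{\mathbf g}$ has no zero in $K$. For any $\mathbf f$, the function $h_{\mathbf f+t\mathbf g}$ is a polynomial of degree $n+1$ in $t$ with leading coefficient $h_{\mathbf g}$. By Lemma \ref{lem:pencil}, we have $\mathbf f+t\mathbf g\in\F$ for almost every $t$. Hence $\F$ is dense.

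\emph{Step 2: Recovery of the coefficients.} Let $\mathbf f\in\F$, and suppose that the measurements agree. By \eqref{eq:factor} and Corollary \ref{cor:dense} with $W=W_2$, we have $G_1Tf_l=G_2Tf_l$ for each $l$. In $\Omega$ this function equals $u_{f_l}$ and is smooth. If we test its two equations with $w\in C_c^\infty(\Omega)$, the drift terms are therefore ordinary integrals, as one sees by mollifying it. Subtracting the equations gives
\[
(b_1-b_2)\cdot\nabla u_{f_l}+(c_1-c_2)u_{f_l}=0\quad\text{almost everywhere in }\Omega,\quad l=1,\dots,n+1.
\]
So the coefficients agree almost everywhere on $\{h_{\mathbf f}\neq0\}$. Every zero of $h_{\mathbf f}$ in $K$ has finite order, and hence belongs to one of the countably many sets $\{\p^\alpha h_{\mathbf f}=0,\ \nabla\p^\alpha h_{\mathbf f}\neq0\}$ (cf.\ \cite[Lemma 3]{Bar99}). These are smooth hypersurfaces, so they have measure zero. The coefficients thus agree almost everywhere in $K$.
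\end{proof}

\begin{rmk}\label{rmk:fixed}
In the wording of \cite[Theorem 1.4]{CLR20}, two compactly supported pairs are fixed, and one considers \emph{all} tuples $\mathbf f$ for which equal measurements imply equal coefficients. If $K$ contains the supports, this set contains $\F$ and is therefore dense. It is also open. Indeed, it is the whole space if the pairs coincide, and otherwise it is the complement of the closed subspace on which the measurements agree.
\end{rmk}

\begin{thebibliography}{CMRU22}

\bibitem[B\"ar99]{Bar99}
C.~B\"ar.
Zero sets of solutions to semilinear elliptic systems of first order.
\emph{Invent. Math.}, 138:183--202, 1999.

\bibitem[BGPR20]{BGPR20}
K.~Bogdan, T.~Grzywny, K.~Pietruska-Pa{\l}uba, and A.~Rutkowski.
Extension and trace for nonlocal operators.
\emph{J. Math. Pures Appl.}, 137:33--69, 2020.

\bibitem[BGU21]{BGU21}
S.~Bhattacharyya, T.~Ghosh, and G.~Uhlmann.
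Inverse problems for the fractional-Laplacian with lower order non-local perturbations.
\emph{Trans. Amer. Math. Soc.}, 374:3053--3075, 2021.

\bibitem[BS26]{BS26}
D.~Berger and R.~L. Schilling.
On the unique continuation principle for a class of translation invariant nonlocal operators.
arXiv:2604.02357, 2026.

\bibitem[CLR20]{CLR20}
M.~Ceki\'c, Y.-H. Lin, and A.~R\"uland.
The Calder\'on problem for the fractional Schr\"odinger equation with drift.
\emph{Calc. Var. Partial Differential Equations}, 59:Paper No.~91, 2020. arXiv:1810.04211.

\bibitem[CMRU22]{CMRU22}
G.~Covi, K.~M\"onkk\"onen, J.~Railo, and G.~Uhlmann.
The higher order fractional Calder\'on problem for linear local operators: uniqueness.
\emph{Adv. Math.}, 399:108246, 2022.

\bibitem[DPV12]{DPV12}
E.~Di~Nezza, G.~Palatucci, and E.~Valdinoci.
Hitchhiker's guide to the fractional Sobolev spaces.
\emph{Bull. Sci. Math.}, 136:521--573, 2012.

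\bibitem[GK96]{GK96}
A.~Gulisashvili and M.~A. Kon.
Exact smoothing properties of Schr\"odinger semigroups.
\emph{Amer. J. Math.}, 118:1215--1248, 1996.

\bibitem[GO14]{GO14}
L.~Grafakos and S.~Oh.
The Kato--Ponce inequality.
\emph{Comm. Partial Differential Equations}, 39:1128--1157, 2014.

\bibitem[GRSU20]{GRSU20}
T.~Ghosh, A.~R\"uland, M.~Salo, and G.~Uhlmann.
Uniqueness and reconstruction for the fractional Calder\'on problem with a single measurement.
\emph{J. Funct. Anal.}, 279:108505, 2020.

\bibitem[GSU20]{GSU20}
T.~Ghosh, M.~Salo, and G.~Uhlmann.
The Calder\'on problem for the fractional Schr\"odinger equation.
\emph{Anal. PDE}, 13:455--475, 2020.

\bibitem[HL26]{HL26}
B.~Harrach and Y.-H. Lin.
The Calder\'on problem for the fractional Schr\"odinger equation at a single point.
arXiv:2610.36253, 2026.

\bibitem[H\"or85]{Hor85}
L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators III}.
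Springer, 1985.

\bibitem[IW62]{IW62}
N.~Ikeda and S.~Watanabe.
On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes.
\emph{J. Math. Kyoto Univ.}, 2:79--95, 1962.

\bibitem[Kry19]{Kry19}
N.~V. Krylov.
On the paper ``All functions are locally $s$-harmonic up to a small error'' by Dipierro, Savin, and Valdinoci.
\emph{J. Funct. Anal.}, 277:2728--2733, 2019. arXiv:1810.07648.

\bibitem[NSU95]{NSU95}
G.~Nakamura, Z.~Sun, and G.~Uhlmann.
Global identifiability for an inverse problem for the Schr\"odinger equation in a magnetic field.
\emph{Math. Ann.}, 303:377--388, 1995.

\bibitem[Rie38]{Rie38}
M.~Riesz.
Int\'egrales de Riemann--Liouville et potentiels.
\emph{Acta Sci. Math. (Szeged)}, 9:1--42, 1938.

\bibitem[R\"ul15]{Rul15}
A.~R\"uland.
Unique continuation for fractional Schr\"odinger equations with rough potentials.
\emph{Comm. Partial Differential Equations}, 40:77--114, 2015.

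\bibitem[Tri02]{Tri02}
H.~Triebel.
Function spaces in Lipschitz domains and on Lipschitz manifolds. Characteristic functions as pointwise multipliers.
\emph{Rev. Mat. Complut.}, 15:475--524, 2002.

\end{thebibliography}

\end{document}
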